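\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{remas}[subsection]{Remarks}
\newtheorem*{NB}{N.B}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Horocyclic groups of Moufang twin trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The commutation relations of a Moufang twin tree are recorded in its unipotent horocyclic group. M. Gr\"uninger, M. Horn and B. M\"uhlherr showed that this group is nilpotent of class at most $2$ when the root groups have prime order. We prove that it is nilpotent whenever the root groups, finite or infinite, are nilpotent and have finite length under the torus. The class is then at most the sum of the two lengths. An example with abelian root groups shows that the finiteness of the length cannot be omitted. The theorem extends to the periodic directions of Moufang twin buildings of any type.
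\footnote{Keywords: twin tree, root group datum, $\Z$-system, Moufang set, nilpotent group.}
\footnote{Classification: 20E42 (primary), 20F18, 20F19, 51E24.}
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Twin trees were introduced by M. Ronan and J. Tits \cite{RT94}. The Moufang ones correspond to root group data whose Weyl group is infinite dihedral, and the first examples come from split or almost split Kac-Moody groups of relative rank two \cite{Ti92}, \cite{Ry02}. The root groups which point to one end of an apartment form a sequence $(U_i)_{i\in\Z}$. They generate the {\it unipotent horocyclic group} $X$, which plays the part of the unipotent radical of a Borel subgroup in a Moufang polygon.

In a Kac-Moody group the commutators of root groups are controlled by a root lattice, and P.-E. Caprace deduced from this a uniform bound on the nilpotency class of such subgroups \cite{Ca07}. A general Moufang twin tree has no root lattice. Tits found uncountably many examples over $\F_2$ \cite{Ti89}, and the root groups of the two types may even be defined over unrelated fields \cite{RR06}. The axioms only say that $[U_i,U_j]$ lies in $U_{i+1}\cdots U_{j-1}$. When the $U_i$ are nilpotent this makes $X$ locally nilpotent, and the problem is to decide whether $X$ is nilpotent.

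M. Gr\"uninger, M. Horn and B. M\"uhlherr \cite{GHM16} asked whether Moufang twin trees are wild or have a structure theory. As a first step they proved that $X$ is nilpotent of class at most $2$ when all root groups have the same prime order. As far as we know, the only later result is in M. Parr's thesis \cite{Pa}, which reaches the same conclusion when the torus acts irreducibly on the root groups. A topological relative is the theorem of H. Gl\"ockner and G. Willis that locally pro-$p$ contraction groups are nilpotent \cite{GW21}. We use none of these results.

We solve the problem here. If the root groups of the two types are nilpotent, of finite lengths $d_0$ and $d_1$ under the torus, then $X$ is nilpotent of class at most $d_0+d_1$ (Theorem \ref{rgd}). Without the finiteness assumption $X$ may fail to be nilpotent, even for abelian root groups (Theorem \ref{counter}). The results of \cite{GHM16} and \cite{Pa} belong to the case $d_0=d_1=1$. For every locally finite Moufang twin tree we identify the last term of the lower central series of $X$ (Corollary \ref{finite}). If the two local Moufang sets come from simple algebraic groups over arbitrary fields of characteristic different from $2$, the class is at most $4$ (Corollary \ref{alg}).

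The proof rests on a comparison of growths. The length of $U_1\cdots U_n$ is linear in $n$. On the other hand an equality such as $Z=[Y,Z]$, between subgroups invariant under translation, is witnessed inside a bounded interval. It can therefore be iterated about $n$ times inside an interval of size $n$, and we show that this requires more than linear length.

In section \ref{s1} we recall what we need about root group data and introduce $\Z$-systems with operators. Section \ref{s2} attaches an integral rank to each invariant subgroup and shows that the lower central series is stationary. Section \ref{s3} contains the main step, a vanishing statement for modules over commuting operators. These operators have no bounded order in general, and most of the work is to get around this. The theorem and its consequences are proved in section \ref{s4}, and the counterexample is built in section \ref{s5}.

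\section{Root group data and $\Z$-systems}\label{s1}

We write $\gamma_n(P)$ for the lower central series of a group $P$, with $\gamma_1(P)=P$, and $P^{(n)}$ for its derived series, with $P^{(0)}=P$.

\subsection{Root group data}\label{RGD}

The references are \cite{Ti92} and \cite[ch. 8]{AB08}.

\medskip
{\bf 1)} Let $(W,S)$ be a Coxeter system, $\Phi$ its set of roots (half-apartments) and $\alpha_s$, $s\in S$, the simple roots. An {\it RGD system} of this type is a group $G$ with subgroups $T$ and $U_\alpha\neq1$ ($\alpha\in\Phi$) such that:

\smallskip
(RGD1) For a prenilpotent pair $\alpha\neq\beta$, the group $[U_\alpha,U_\beta]$ lies in the group generated by the $U_\gamma$ with $\gamma$ in the open interval $(\alpha,\beta)$.

(RGD2) For $s\in S$ and $1\ne u\in U_{\alpha_s}$, some $m(u)\in U_{-\alpha_s}uU_{-\alpha_s}$ conjugates each $U_\alpha$ onto $U_{s\alpha}$. Moreover $m(u)^{-1}m(v)\in T$ for any two such $u,v$.

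(RGD3) No $U_{-\alpha_s}$ lies in the group $U_+$ generated by the positive root groups.

(RGD4) $T$ normalizes each $U_\alpha$, and $G$ is generated by $T$ and the $U_\alpha$.

\smallskip
Such a group acts on a Moufang twin building with root groups $U_\alpha$, and the kernel of the action lies in the {\it torus} $T$. When $W$ is infinite dihedral this building is a Moufang twin tree, and all Moufang twin trees are obtained in this way.

\medskip
{\bf 2)} We use two standard facts.

a) $T$ is the intersection of the normalizers of the $U_\alpha$. Each $w\in W$ has a representative in $G$ which normalizes $T$ and conjugates each $U_\alpha$ onto $U_{w\alpha}$.

b) Let $\beta_1,\dots,\beta_n$ be the roots which a minimal gallery leaves, in this order. Then the product map is a bijection from $U_{\beta_1}\times\dots\times U_{\beta_n}$ onto a subgroup of $G$, and $[U_{\beta_i},U_{\beta_j}]\subset U_{\beta_{i+1}}\cdots U_{\beta_{j-1}}$ for $i<j$.

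\subsection{Length}\label{length}

Let a group $T$ act by automorphisms on a group $P$. A {\it $T$-subgroup} is a subgroup stable under $T$. The {\it length} $\lambda(P)$ is the supremum of the integers $n$ for which there is a strictly increasing chain $1=P_0<\dots<P_n=P$ of $T$-subgroups.

If $Q$ is a normal $T$-subgroup, then $\lambda(P)=\lambda(Q)+\lambda(P/Q)$, because $A<B$ forces $A\cap Q<B\cap Q$ or $AQ<BQ$. An automorphism which normalizes the image of $T$ preserves the lengths of $T$-subgroups. We often use the following remark: a $T$-subgroup of finite length which lies in a directed union of $T$-subgroups lies in one of them.

\begin{lemm}\label{L}
Let $P$ be nilpotent of finite length.

a) For $T$-subgroups $A\subset B$ and $C$, we have $\lambda(B\cap C)-\lambda(A\cap C)\leq\lambda(B)-\lambda(A)$.

b) If $P^{(n)}\neq1$, then $\lambda(P)\geq2^n$.
\end{lemm}

\begin{proof}
a) Take a maximal chain of $T$-subgroups from $A$ to $B$. Normalizers grow in a nilpotent group, and the normalizer of a $T$-subgroup is a $T$-subgroup. So each term is normal in the next, with a quotient of length $1$, and the chain has $\lambda(B)-\lambda(A)$ steps. After intersecting with $C$, each quotient has length at most $1$.

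b) By \cite{Ha34}, $P^{(n)}\subset\gamma_{2^n}(P)$. The lower central series is a chain of $T$-subgroups which decreases strictly until it reaches $1$.
\end{proof}

\begin{defi}\label{Zsys}
A {\it $\Z$-system of period $m\geq1$} consists of a group $X$, subgroups $U_i$ ($i\in\Z$), a group $T$ of automorphisms of $X$ stabilizing each $U_i$, and an automorphism $t$ of $X$ normalizing $T$, such that:

\smallskip
(Z1) Each element of $X$ is uniquely a product $\prod_iu_i$, in increasing order of the indices, with $u_i\in U_i$ and almost all $u_i$ trivial.

(Z2) $[U_i,U_j]\subset U_{i+1}\cdots U_{j-1}$ for $i<j$.

(Z3) $t(U_i)=U_{i+m}$ for all $i$.

\smallskip
Its {\it width} is $d=\lambda(U_1)+\dots+\lambda(U_m)$. The systems studied in \cite{GHM16} are those with $m=2$ and all $U_i$ of order a given prime.
\end{defi}

\subsection{Horocyclic groups}\label{horo}

Consider an RGD system and a {\it straight} element $w\neq1$ of $W$. This means that $\ell(w^n)=n\ell(w)$ for all $n\geq1$. Repeating a reduced expression $w=s_1\cdots s_m$ gives a minimal gallery, infinite in both directions. It leaves the roots $\beta_i$ ($i\in\Z$), where $\beta_i=s_1\cdots s_{i-1}\alpha_{s_i}$ for $1\leq i\leq m$ and $\beta_{i+m}=w\beta_i$.

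Let $X(w)$ be the group generated by the $U_i=U_{\beta_i}$. By \ref{RGD}.2 it is a $\Z$-system of period $m$, where $T$ acts by conjugation and $t$ is the conjugation by a representative of $w$. Its width is $\sum_{i=1}^m\lambda(U_{\alpha_{s_i}})$.

When $W=\langle s_0,s_1\rangle$ is infinite dihedral, $X(s_1s_0)$ is the {\it unipotent horocyclic group} of the twin tree.

\begin{lemm}\label{blocks}
Consider a $\Z$-system of finite width $d$ whose groups $U_i$ are nilpotent. For a finite interval $J=[a,b]$ of $\Z$ set $X_J=U_{am+1}\cdots U_{bm+m}$, and set $X_\emptyset=1$. Then:

\smallskip
{\rm(S1)} The $X_J$ are $T$-subgroups with union $X$, $X_J\cap X_{J'}=X_{J\cap J'}$ and $t(X_J)=X_{J+1}$.

{\rm(S2)} $X_J$ is nilpotent and $\lambda(X_J)=d\,|J|$.
\end{lemm}

\begin{proof}
We show by induction on $j-i$ that $U_i\cdots U_j$ is a nilpotent group of length $\lambda(U_i)+\dots+\lambda(U_j)$. For $i<j$, axiom (Z2) shows that $U_i$ normalizes $U_{i+1}\cdots U_j$ and that $U_j$ normalizes $U_i\cdots U_{j-1}$. So $U_i\cdots U_j$ is a group, and it is the product of two nilpotent normal subgroups. It is nilpotent by Fitting's theorem. By (Z1) it is the semi-direct product $U_i\ltimes(U_{i+1}\cdots U_j)$, which gives its length. The other assertions follow from (Z1) and (Z3).
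\end{proof}

\section{Invariant subgroups}\label{s2}

In this section $X$ is as in Lemma \ref{blocks}, and only (S1) and (S2) are used. A subgroup $Y$ of $X$ is {\it invariant} if it is stable under $T$, $t$ and $t^{-1}$. We then write $Y_J=Y\cap X_J$. For $J=[a,b]$ we put $J^k=[a-k,b+k]$.

\begin{lemm}\label{rank}
Let $Y$ be an invariant subgroup.

a) There is an integer $\rk Y\in[0,d]$ such that $\lambda(Y_J)-|J|\rk Y$ is constant for $|J|$ large. If $\rk Y=0$, then $Y=1$.

b) There is an integer $k$ such that each $Y_J$ is generated by the $Y_{J'}$ with $J'\subset J$ and $|J'|\leq k$.

c) If $Z$ is an invariant normal subgroup of $Y$, then $\rk Z\leq\rk Y$, with equality if and only if $Y/Z$ has finite length.
\end{lemm}

\begin{proof}
For $n\geq0$ put $\delta_n=\lambda(Y_{[1,n+1]})-\lambda(Y_{[1,n]})$. By \ref{L}a and (S2) we have $0\leq\delta_n\leq d$. Now let $A=Y_{[1,n+1]}$ and $C=Y_{[2,n+2]}$, and let $B\subset Y_{[1,n+2]}$ be the group they generate. Since $A\cap C=Y_{[2,n+1]}$, Lemma \ref{L}a gives
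\[
\delta_n=\lambda(C)-\lambda(A\cap C)\leq\lambda(B)-\lambda(A)\leq\delta_{n+1}.
\]
So the sequence $(\delta_n)$ is non decreasing, and it is eventually equal to an integer $\rk Y$. If this integer is $0$, all $\delta_n$ vanish and $Y=1$. This proves a).

When $\delta_n=\delta_{n+1}$, the same inequalities give $B=Y_{[1,n+2]}$. Assertion b) follows by translation and induction on $|J|$.

Finally $Y/Z$ is the directed union of the groups $Y_J/Z_J$, of length $\lambda(Y_J)-\lambda(Z_J)$. This gives c).
\end{proof}

\begin{lemm}\label{local}
Let $Y$, $Z$ and $Z_0$ be invariant normal subgroups of $X$ with $Z=[Y,Z]Z_0$. Then, for every sufficiently large $k$,
\[
Z_J\subset[Y_{J^k},Z_{J^k}]\,Z_0\qquad\text{for all }J.
\]
\end{lemm}

\begin{proof}
Let $k_0$ be given by \ref{rank}b for $Z$. The group $Z$ is the increasing union of the $T$-subgroups $[Y_{[-n,n]},Z_{[-n,n]}]Z_0$, so one of them contains $Z_{[1,k_0]}$. By translation, the inclusion holds when $|J|\leq k_0$ and $k>n$. It then holds for all $J$ by \ref{rank}b.
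\end{proof}

\begin{coro}\label{perfect}
A perfect invariant normal subgroup $Z$ of $X$ is trivial.
\end{coro}

\begin{proof}
Apply Lemma \ref{local} with $Y=Z$ and $Z_0=1$, and iterate. We get $Z_J\subset(Z_{J^{nk}})^{(n)}$ for all $n$. If $Z_J\neq1$, then \ref{L}b gives $2^n\leq d(|J|+2nk)$ for all $n$, which is absurd.
\end{proof}

\begin{prop}\label{lcs}
The lower central series of $X$ is stationary. If $X_\infty$ is its last term, then $\gamma_{d+1}(X)/X_\infty$ has finite length.
\end{prop}

\begin{proof}
Let $L=\bigoplus_{n\geq1}L_n$, with $L_n=\gamma_n(X)/\gamma_{n+1}(X)$, be the graded Lie ring of $X$. The ranks of the $\gamma_n(X)$ form a non increasing sequence in $[0,d]$. By \ref{rank}c there is therefore an integer $c\leq d+1$ such that $L_c$ has finite length.

For an interval $J$, let $L'=\bigoplus L'_n$ be the Lie subring generated by the image $L'_1$ of $X_J$ in $L_1$. As $J$ grows, the $T$-submodules $L'_c$ exhaust $L_c$. So we can fix $J$ with $L'_c=L_c$.

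We claim that $L'_n=L_n$ for all $n\geq c$. Assume this for some $n$. By the Jacobi identity, for $x\in L'_n$ the operator $\ad x$ is a sum of products of $n$ operators $\ad y$ with $y\in L'_1$. Hence
\[
L_{n+1}=[L'_n,L_1]\subset[L'_1,L_n]=[L'_1,L'_n]\subset L'_{n+1},
\]
and the claim follows.

Now $L'_n$ is the image of $\gamma_n(X_J)$. So $L_n$ has finite length for $n\geq c$, and it vanishes for large $n$ because $X_J$ is nilpotent.
\end{proof}

\section{Commuting operators}\label{s3}

Here the groups are abelian and written additively. If $A$, $B$ are additive groups of endomorphisms and $N$ is a subgroup, then $AB$ and $AN$ denote the additive groups generated by the products. Empty products of operators act as the identity.

The first lemma adapts the usual counting of standard monomials to lengths.

\begin{lemm}\label{count}
Let $V$ be a $T$-module of finite length. Let $A_1,\dots,A_n$ be additive subgroups of a commutative ring of endomorphisms of the group $V$, each normalized by $T$. Suppose that $A_j^hV=0$ for all $j$ and that $A_1\cdots A_nV\neq0$. Then $\lambda(V)\geq2^{n/h}$.
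\end{lemm}

\begin{proof}
Order $\N^n$ by the sum of the coordinates, and lexicographically when the sums are equal. This total order is invariant under translation. For $e\in\N^n$ consider the $T$-submodule $V_e=A_1^{e_1}\cdots A_n^{e_n}V$. Call $e$ {\it essential} if $V_e\not\subset\sum_{e'>e}V_{e'}$.

For $e$ essential, the submodules $\sum_{e'\geq e}V_{e'}$ are non zero, distinct and totally ordered by inclusion. So there are at most $\lambda(V)$ essential elements. Moreover, if $e$ is not essential, then neither is $e+f$ for $f\in\N^n$, as we see by applying $A_1^{f_1}\cdots A_n^{f_n}$.

If $V_e\neq0$, all coordinates of $e$ are less than $h$. So there is a greatest $e$ with $V_e\neq0$, and it is essential. The sum of its coordinates is at least $n$, hence at least $n/h$ of them are non zero. There are thus at least $2^{n/h}$ elements of $\N^n$ whose coordinates are bounded by those of $e$, and all of them are essential.
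\end{proof}

\subsection{Situation}\label{situation}

Let $M$ be a $T$-module and $u$ an automorphism of the group $M$ which normalizes the image of $T$. We are given:

-- $T$-submodules $N_i$ ($i\in\Z$) with $M=\sum_iN_i$ and $uN_i=N_{i+1}$;

-- additive groups $A_i$ ($i\in\Z$) of endomorphisms of the group $M$, normalized by $T$, with $uA_iu^{-1}=A_{i+1}$. We assume that the unital ring $R$ which they generate is commutative.

\smallskip
We write $N_{[a,b]}=\sum_{a\leq i\leq b}N_i$ and $N_{\geq a}=\sum_{i\geq a}N_i$, and we suppose:

\smallskip
(M1) There is a constant $C$ such that $\lambda(N_{[a,b]})\leq C(b-a+1)$ for all $a\leq b$.

(M2) $\sum_{a<j<b}A_j$ stabilizes $N_{[a,b]}$, and some power of it annihilates $N_{[a,b]}$.

(M3) $N_i\subset A_iN_{[i-1,i+1]}$ for all $i$.

\begin{prop}\label{vanish}
In the situation of \ref{situation}, $M=0$.
\end{prop}

\begin{proof}
Suppose $M\neq0$. Call a subgroup {\it stable} if it is stable under $R$, $T$ and $u^{\pm1}$. A stable subgroup is proper exactly when it does not contain $N_0$. As $N_0$ has finite length, Zorn's lemma gives a maximal proper stable subgroup. The hypotheses pass to the quotient, so we may assume that $0$ and $M$ are the only stable subgroups. The hypotheses are also unchanged when we replace $i$ by $-i$ and $u$ by $u^{-1}$.

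\medskip
{\bf 1)} {\it For $a\leq i\leq b$ we have}
\begin{equation}\label{path}
N_i\ \subset\ A_{a+1}\cdots A_i\,RN_a\ +\ A_i\cdots A_{b-1}\,RN_b .
\end{equation}

This is clear if $i=a$ or $i=b$. Otherwise apply (M3) repeatedly, at most $n$ times, and stop on reaching $N_a$ or $N_b$. This puts $N_i$ in a sum of terms $A_{i_0}\cdots A_{i_{s-1}}N_{i_s}$. Here $i=i_0,i_1,\dots,i_s$ is a path with steps $0$ or $\pm1$, the indices $i_0,\dots,i_{s-1}$ lie strictly between $a$ and $b$, and either $i_s\in\{a,b\}$ or $s=n$.

For $n$ large, the terms with $s=n$ vanish by (M2). A path which ends at $b$ has visited each of $i,\dots,b-1$, and a path which ends at $a$ has visited each of $a+1,\dots,i$. Since $R$ is commutative, (\ref{path}) follows.

\medskip
{\bf 2)} {\it After reversing the indices if necessary, there is an integer $h$ such that}
\begin{equation}\label{oneside}
A_j^hN_i=0\qquad\text{whenever }j\geq i.
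\end{equation}

By (M2) and translation, there is $h$ with $A_i^hN_i=0$ for all $i$. By (\ref{path}), we get $A_a^hA_b^hN_i=0$ for $a\leq i\leq b$. Consider the stable subgroup
\[
M'=\sum_{a\leq i}RA_a^hN_i ,
\]
where both $a$ and $i$ vary. If $M'=0$, then (\ref{oneside}) holds with the indices reversed.

Otherwise $M'=M$, and $N_0$ lies in a finite sum of terms $RA_a^hN_i$ with $a\leq i$. Such a term is annihilated by $A_b^h$ for all $b\geq i$. So there is $b_0$ with $A_b^hN_0=0$ for all $b\geq b_0$. For each of the finitely many $b$ with $0\leq b<b_0$, some power of $A_b$ annihilates $N_0$, by (M2). Increasing $h$ and translating, we obtain (\ref{oneside}).

\medskip
{\bf 3)} {\it For $i\leq b$ we have}
\begin{equation}\label{transport}
N_i\subset A_i\cdots A_{b-1}\,RN_b .
\end{equation}

Let $V$ be the smallest subgroup containing $N_0$ and stable under $A_1,\dots,A_n$. It is a $T$-submodule of $N_{[0,n+1]}$, so $\lambda(V)\leq C(n+2)$. By (\ref{oneside}) it is annihilated by $A_1^h,\dots,A_n^h$. Choose $n$ with $2^{n/h}>C(n+2)$. Then Lemma \ref{count} gives $A_1\cdots A_nN_0=0$. Hence the first summand in (\ref{path}) vanishes for $a=i-n$, and (\ref{transport}) follows.

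\medskip
{\bf 4)} {\it $M$ is the sum of the subgroups $Q_j=A_j^hM$.}

Their sum is stable, so otherwise all the $Q_j$ are zero. Since $N_0\neq0$, (\ref{transport}) shows that $A_0\cdots A_{n-1}N_n\neq0$ for all $n\geq1$. We could then apply Lemma \ref{count} to $V=N_{[-1,n]}$ and $A_0,\dots,A_{n-1}$. This would give $2^{n/h}\leq C(n+2)$ for all $n$, which is absurd.

\medskip
{\bf 5)} {\it $M$ has finite length.}

Each $Q_j$ is stable under $R$ and $T$. By (\ref{oneside}), $Q_j=\sum_{i>j}A_j^hN_i$. For $i>j$ the group $N_{[j-1,i]}$ is stable under $A_j$, hence $Q_j\subset N_{\geq j-1}$.

By 4), $N_0$ lies in a finite sum of subgroups $Q_j$, and so does $RN_0$. Thus $RN_0\subset N_{\geq a}$ for some $a\leq0$. But (\ref{transport}) gives $N_{a-1}\subset RN_0$. After a translation we get $N_0\subset N_{\geq1}$, hence $N_0\subset N_{[1,n]}$ for some $n$.

It follows that $N_i\subset N_{[i+1,i+n]}$ for all $i$. By descending induction, $N_i\subset N_{[1,n]}$ for all $i\leq0$. Translating again, every $N_{[a,b]}$ has length at most $Cn$, and so does $M$.

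\medskip
{\bf 6)} By 5), $M=N_{[a+1,b-1]}$ for suitable $a$ and $b$. Put $A=\sum_{a<j<b}A_j$. Then $M=AM$ by (M3), while a power of $A$ annihilates $M=N_{[a,b]}$ by (M2). So $M=0$, a contradiction.
\end{proof}

\section{Nilpotency}\label{s4}

\begin{theo}\label{main}
Let $X$ be a $\Z$-system of finite width $d$ whose groups $U_i$ are nilpotent. Then $X$ is nilpotent of class at most $d$.
\end{theo}

\begin{proof}
Let $Z=X_\infty$ be as in Proposition \ref{lcs}. It is enough to prove that $Z=1$. Indeed $\gamma_{d+1}(X)$ then has finite length, so it has rank $0$ and is trivial by Lemma \ref{rank}.

Suppose $Z\neq1$. By Corollary \ref{perfect}, $[Z,Z]\neq Z$. By \ref{rank}b, $Z$ is generated by the translates of one $T$-subgroup of finite length. So Zorn's lemma gives a maximal element $Z_0$ among the invariant normal subgroups of $X$ with $[Z,Z]\subset Z_0\subsetneq Z$. Put $M=Z/Z_0$.

Let $K$ be the kernel of the action of $X$ on $M$ by conjugation. It contains $Z$, so $X/K$ is nilpotent. As $[X,Z]=Z$, we have $K\neq X$. Let $Y$ be the inverse image in $X$ of the centre of $X/K$. It is invariant and normal, and it acts on $M$ through a non trivial abelian group. The maximality of $Z_0$ then gives $Z=[Y,Z]Z_0$.

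Choose $k\geq1$ large enough for \ref{rank}b, applied to $Z$, and for Lemma \ref{local}. Define:

-- $u$ as the automorphism of $M$ induced by $t^k$;

-- $N_i$ as the image of $Z_{[ik-k,\,ik+k]}$ in $M$;

-- $A_i$ as the additive group generated by the operators $y-1$ on $M$, for $y\in Y_{[ik-2k,\,ik+2k]}$.

\smallskip
The $A_i$ generate a commutative ring, and the compatibilities with $T$ and $u$ required in \ref{situation} are clear. We check the three conditions.

Let $J=[ak-k,\,bk+k]$. A subinterval of $J$ with at most $k$ elements lies in some $[ik-k,\,ik+k]$ with $a\leq i\leq b$. So $N_{[a,b]}$ is the image of $Z_J$, and (M1) holds with $C=3dk$.

For $a<j<b$, the group $Y_{[jk-2k,\,jk+2k]}$ lies in $X_J$. As $Z_J$ is a normal subgroup of the nilpotent group $X_J$, this gives (M2).

Finally (M3) is Lemma \ref{local} for the interval $[ik-k,\,ik+k]$.

Proposition \ref{vanish} now says that $M=0$, contrary to the choice of $Z_0$.
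\end{proof}

By \ref{horo}, this gives at once:

\begin{theo}\label{rgd}
Consider an RGD system whose root groups are nilpotent and of finite length under the torus. Let $w=s_1\cdots s_m$ be a reduced expression of a straight element. Then $X(w)$ is nilpotent of class at most $\sum_{i=1}^m\lambda(U_{\alpha_{s_i}})$.

In particular, if the root groups of the two types of a Moufang twin tree are nilpotent of finite lengths $d_0$ and $d_1$, its unipotent horocyclic group is nilpotent of class at most $d_0+d_1$.
\end{theo}

For finite root groups no hypothesis is needed.

\begin{coro}\label{finite}
Consider a locally finite Moufang twin tree with valencies $q_0+1$ and $q_1+1$, and with unipotent horocyclic group $X$. Let $d$ be the number of prime factors of $q_0q_1$, counted with multiplicity. Let $K_i$ be the last term of the lower central series of $U_i$. Then each $K_i$ is normal in $X$, and $\gamma_{d+1}(X)$ is the restricted direct product of the $K_i$.

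In particular $X$ is nilpotent if and only if the root groups are, and its class is then at most $d$.
\end{coro}

\begin{proof}
Let $i<j$. For $i\leq n\leq j$ put $P_n=U_{i+1}\cdots U_n$, so that $P_i=1$. By (Z2), $P_{n-1}$ is normal in $P_n$, and $U_i$ normalizes both groups and acts trivially on $P_n/P_{n-1}$. By a theorem of P. Hall \cite{Ha58}, a group of automorphisms which stabilizes a finite chain of subgroups in this sense is nilpotent. So $K_i$ centralizes $P_j$, and in particular $U_j$. The case $j<i$ is symmetric.

Hence the $K_i$ are normal in $X$ and generate their restricted direct product $K$. For $u_i\in U_i$ and $k_i\in K_i$ we have $(\prod u_i)(\prod k_i)=\prod(u_ik_i)$. So $X/K$, with the nilpotent subgroups $U_i/K_i$, is again a $\Z$-system of period $2$. The root groups have orders $q_0$ and $q_1$, so its width is at most $d$. Theorem \ref{main} gives $\gamma_{d+1}(X)\subset K$, and the other inclusion is clear.
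\end{proof}

\subsection{The local Moufang sets}

In a Moufang twin tree, each pair $U_{\pm\alpha_s}$ defines a Moufang set on the edges through a vertex. Its {\it Hua group} is the group of automorphisms of $U_{\alpha_s}$ induced by the products $m(u)m(v)$. It depends only on the Moufang set, which is called {\it proper} when this group is non trivial. These products belong to $T$. So the length of $U_{\alpha_s}$ under $T$ is at most its length under the Hua group.

\begin{coro}\label{alg}
Suppose that each of the two local Moufang sets of a Moufang twin tree is of one of the following kinds:

\smallskip
a) a proper Moufang set whose root groups are abelian and not of exponent $2$;

b) the Moufang set of an absolutely almost simple algebraic group of relative rank one, over a field of characteristic different from $2$.

\smallskip
Then the class of the unipotent horocyclic group is at most the sum of the classes of the root groups of the two types. In particular it is at most $4$.
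\end{coro}

\begin{proof}
By Theorem \ref{rgd}, it is enough to bound the length of each root group under the Hua group by its class.

In case a) the Moufang set is special \cite{Se09}. By \cite{SW08}, the Hua group of a special Moufang set leaves invariant no proper non trivial subgroup of the root group, unless the root group has exponent $2$. So the length is $1$.

In case b), let $H$ be the group and $k$ the field. If $k$ is finite, the Moufang set is that of $SL_2(q)$ or $SU_3(q)$ with $q$ odd. The lengths are then $1$ and $2$, as one sees on the diagonal matrices.

Suppose $k$ infinite. Let $Z$ be the centralizer of a maximal split torus, and let $U$, $U^-$ be the two opposite unipotent radicals which it normalizes. The group $U$ has one layer if the relative root system is $A_1$. It has two layers, and class $2$, if this system is $BC_1$. Each layer is a vector group with a linear action of $Z$, and we show that its group of $k$-points has length $1$.

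The Hua group is induced by $Z^+=Z(k)\cap\langle U(k),U^-(k)\rangle$. The group $\langle U(k),U^-(k)\rangle$ is Zariski dense in $H$. Intersecting it with the big cell $U^-ZU$, we see that $Z^+$ is Zariski dense in $Z$. By \cite[7.2]{BT65}, $Z^+$ contains the image of the diagonal subgroup of a group $SL_2(k)$, which acts on each layer by the scalars $x$ or $x^2$, $x\in k^*$. The squares generate $k$ additively. So a $Z^+$-stable subgroup of a layer is a $k$-subspace, and by density it is stable under $Z$.

Over a separable closure, each layer is a direct sum of pairwise non isomorphic irreducible $Z$-modules \cite{ABS90}. There is one for each {\it shape}, that is, for each family of coefficients which the roots of the layer have on the simple roots outside $Z$. (The exceptions in \cite{ABS90} concern characteristic $2$ and type $G_2$, which has no form of relative rank one.) These simple roots form one Galois orbit, so the shapes of the first layer are permuted transitively. The second layer, if there is one, has only the shape of the highest root. Hence each layer is irreducible over $k$.
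\end{proof}

\begin{NB}
The two Moufang sets may be defined over fields of different characteristics. Nothing is assumed about the form of the commutation relations.
\end{NB}

\begin{remas}
1) The bound in Theorem \ref{main} is attained for every $d\geq1$. Let $\mathfrak p$ be the free metabelian Lie algebra over $\Q$ on two generators, truncated above degree $d$. Under $T=GL_2(\Q)$, its homogeneous components are the simple modules $\Q^2$ and $\Lambda^2\Q^2\otimes S^{j-2}\Q^2$ for $2\leq j\leq d$. So $P=\exp\mathfrak p$ has length $d$ and class $d$. The restricted direct power $P^{(\Z)}$ is a $\Z$-system of period $1$, width $d$ and class $d$.

2) For twin trees with $d_0=d_1=1$, class $2$ occurs in the Kac-Moody group of type $A_2^{(2)}$ over $\F_p$, $p$ odd. We have not determined for which larger lengths a twin tree attains the bound $d_0+d_1$.

3) Theorem \ref{rgd} bounds the class of the groups attached in \ref{RGD}.2b to the powers $w^n$, independently of $n$. No bound is valid for all minimal galleries: S. Bischof has constructed an RGD system of rank $3$ over $\F_2$ in which these classes are unbounded \cite{Bi}.
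\end{remas}

\section{Root groups of infinite length}\label{s5}

\subsection{A $\Z$-system which is not nilpotent}\label{example}

{\bf 1)} For $c\geq1$ and $j\in\Z$, let $I(c,j)$ be the interval $[j-2c,\,j-c-1]$; it has $c$ elements. Let $V$ be the free abelian group with basis the symbols $v(c,j,\Sigma)$, where $\Sigma\subset I(c,j)$. The {\it position} of $v(c,j,\Sigma)$ is $j-|\Sigma|$. We write $V_n$ for the span of the basis vectors of position $n$.

For $i\in\Z$, define an endomorphism $\varepsilon_i$ of $V$ by
\[
\varepsilon_i\,v(c,j,\Sigma)=
\begin{cases}
v(c,j,\Sigma\cup\{i\})&\text{if }i\in I(c,j)\setminus\Sigma,\\
0&\text{otherwise.}
\end{cases}
\]
These endomorphisms commute and have square zero, and $\varepsilon_iV_n\subset V_{n-1}$. In the first case the position of the image is at least $j-c>i$. Hence $\varepsilon_iV_n=0$ for $n\leq i+1$.

\medskip
{\bf 2)} Let the free abelian group $E$ with basis $(a_i)_{i\in\Z}$ act on $V$ by $a_i\mapsto1+\varepsilon_i$. Put $X=V\rtimes E$ and $U_i=V_i\times\langle a_i\rangle$. Each $U_i$ is free abelian of countably infinite rank.

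For $i<j$ we have $[U_i,U_j]=\varepsilon_iV_j$. This group lies in $V_{j-1}$ and is trivial if $j=i+1$. Moreover $U_i\cdots U_j=(V_i\oplus\dots\oplus V_j)\rtimes\langle a_i,\dots,a_j\rangle$, with uniqueness of the factorization. So $X$ is a $\Z$-system of period $2$, with $T=1$ and with $t$ the translation of $i$, $j$ and $\Sigma$ by $2$.

The product of the $c$ operators $\varepsilon_i$, $i\in I(c,0)$, does not annihilate $v(c,0,\emptyset)$. So $\gamma_{c+1}(X)\neq1$ for every $c$.

\begin{theo}\label{counter}
There is a Moufang twin tree with abelian root groups whose unipotent horocyclic group is not nilpotent.
\end{theo}

\begin{proof}
We embed the group $X$ of \ref{example} in an RGD system. The method, by amalgamation, goes back to Tits \cite{Ti89}; see also \cite{RR06}. We give the details for our case.

\medskip
{\bf 1)} The group $W$ acts on $\R$ by $s_0(x)=-x$ and $s_1(x)=2-x$, with fundamental chamber $[0,1]$. Its roots are $\alpha_i=(-\infty,i]$ and $-\alpha_i=[i,+\infty)$ for $i\in\Z$. The positive ones are the $\alpha_i$ with $i\geq1$ and the $-\alpha_i$ with $i\leq0$, and the simple ones are $\alpha_1$ and $-\alpha_0$. The prenilpotent pairs are the pairs $\{\alpha_i,\alpha_j\}$ and $\{-\alpha_i,-\alpha_j\}$.

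\medskip
{\bf 2)} Let $F$ be the field of rational functions in one variable over $\F_2$. Then $F^*$ is free abelian of countably infinite rank. For $j=0,1$, let $L_j$ be a copy of the affine group $F\rtimes F^*$ of the line $F$. We identify the stabilizer of $0$ in $L_j$ with $U_j$, and we write $n_j\in L_j$ for the involution $x\mapsto1-x$.

Then $U_j'=n_jU_jn_j$ is the stabilizer of $1$, and $U_j\cap U_j'=1$. By double transitivity, $n_j\in U_j'uU_j'$ for all $1\neq u\in U_j$. The same holds with $U_j$ and $U_j'$ exchanged.

\medskip
{\bf 3)} Let $X_{\geq j}$ be the group generated by the $U_i$ with $i\geq j$, so that $X_{\geq j}=U_j\ltimes X_{\geq j+1}$. Form the amalgam $P_j=L_j*_{U_j}X_{\geq j}$. It has a retraction $\pi_j$ onto $L_j$ which is trivial on $X_{\geq j+1}$.

In $P_j$, the subgroups $X_{\geq j}$ and $n_jX_{\geq j+1}n_j$ generate their free product. Indeed, take an alternating word in non trivial elements $x$ and $n_jyn_j$ of these two groups, containing at least one $y$. No letter $y$ lies in $U_j$. If an inner letter $x$ lies in $U_j$, we read $n_jxn_j$ as one letter of $L_j\setminus U_j$. If an outer letter $x$ lies in $U_j$, we absorb it in the adjacent $n_j$. The result is a non empty reduced word of the amalgam.

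So $P_1$ contains $X_{\geq1}*n_1X_{\geq2}n_1$. After a conjugation by $n_0$, we see that $P_0$ contains $X_{\geq1}*n_0X_{\geq0}n_0$. We identify these two groups with one group $B$, using the identity of $X_{\geq1}$ and the rule $n_0xn_0=n_1t(x)n_1$ for $x\in X_{\geq0}$. Put $G=P_0*_BP_1$.

\medskip
{\bf 4)} The element $\tau=n_1n_0$ satisfies $\tau x\tau^{-1}=t(x)$ for $x\in X_{\geq0}$. So the embedding of $X_{\geq0}$ in $G$ extends to an embedding of $X$, given by $x\mapsto\tau^{-n}t^n(x)\tau^n$ for $n$ large.

Set $U_{\alpha_i}=U_i$, $U_{-\alpha_i}=n_0U_{-i}n_0$ and $T=1$. Then $n_0$ permutes these groups as $s_0$ permutes the roots. Since $n_0\tau n_0=\tau^{-1}$, the element $\tau$ permutes them as $s_1s_0$ does. Hence $n_1=\tau n_0$ permutes them as $s_1$ does. In particular $U_{-\alpha_j}=U'_j$ for $j=0,1$.

Now (RGD1) follows from (Z2), and (RGD2) follows from 2), with $m(u)=n_j$. Axiom (RGD4) is clear. Finally $U_+=B$, with $\pi_1(B)=U_1$ and $\pi_0(B)=U_0'$. So $B$ contains neither $U_{-\alpha_1}=U'_1$ nor $U_{\alpha_0}=U_0$, which is (RGD3).

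As $T=1$, the group $G$ acts faithfully on the associated Moufang twin tree. The unipotent horocyclic group is $X$.
\end{proof}

\end{document}
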